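\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\RPn}{\tilde{\mathbb P}_n}
\newcommand{\Qn}{\mathbb Q_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\title{A Product Law for the Type I Error of Randomization Tests\\ under Weak Null Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization tests are exact for invariant sampling distributions and, after a studentization, asymptotically exact under weak null hypotheses. In simulations they are far more accurate than this first-order theory can explain. We develop a theory to all orders and show that their error obeys a product law. If the test with plug-in critical values misses the nominal level by $O(n^{-k/2})$, then the randomization test misses it by at most $c\Delta n^{-k/2}$, for every sample size $n$. Here $\Delta$ is the Hellinger distance between the sampling distribution and its symmetrization. For two-sided tests with a natural symmetry, $\Delta$ is replaced by $\Delta^2$. The leading error term is identified, the exponents are sharp, and every order $k$ can be attained, also for non-pivotal statistics.

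The results cover compact groups acting on the single observations, permutations of sample labels, and combinations of both. For statistics built from moments of continuous data they apply to the usual tests. For general smooth functionals, such as those of Kaplan--Meier estimators, a vanishing Gaussian perturbation is added to the statistic, and then no continuity of the data is needed. The theory is exemplified with tests for means, for Pearson's correlation, and for a Mann--Whitney effect under censoring.
\end{abstract}

\section{Introduction}

A randomization test compares a statistic with the values it takes after the data have been transformed at random, for example by changing signs, by interchanging the members of pairs, or by permuting sample labels. The test is exact under the \emph{sharp} null hypothesis that the sampling distribution is invariant under these transformations \cite{hoeffding}. The hypothesis of interest, however, is usually \emph{weak}: it only claims that some parameter vanishes. Exactness is then lost, and one would like to know by how much the test misses its nominal level.

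To first order the answer is known. Romano \cite{romano} studied randomization tests without invariance, and Neuhaus \cite{neuhaus} and Janssen \cite{janssen} showed that a studentization restores the asymptotic level of permutation tests. The idea was extended to asymptotically linear estimators \cite{cr13}, factorial designs \cite{pbk}, correlations \cite{diciccio} and rank statistics \cite{neubert,kp}; see \cite{rrs} for a survey. Dobler \cite{dobler} developed an empirical process theory for groups that act on the single observations. He left multivariate and non-pivotal statistics open. For permutation tests, non-pivotal statistics can be handled by prepivoting \cite{cr16,fogarty}.

These results do not tell us why one should randomize when invariance fails, because a normal quantile comes with the same guarantee. The case for randomization rests on simulations \cite{jp,kp,pbk,dobler,dkas}. In Dobler's study of censored pairs, for instance, the asymptotic test was mostly liberal and the bootstrap test conservative, whereas the randomization test was nearly exact, with or without invariance. Finite-sample theory does not close the gap. Common weak null hypotheses are not invariance hypotheses \cite{dutz}, and the recent finite-sample guarantees of \cite{sdt} concern experiments with binary outcomes.

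Higher-order results exist in special cases. Expansions for linear permutation statistics go back to \cite{abz,bz,robinson}. For the wild bootstrap with random signs in linear regression, the first error terms are known to be driven by skewness \cite{df,dmn}. The closest work is that of Fogarty \cite{fogarty}. Following Beran \cite{beran}, he showed that bootstrap prepivoting improves the order of accuracy of permutation tests. His general results assume that the necessary Edgeworth expansions exist, and he gives sufficient conditions for the difference of two means. To our knowledge, there is no general higher-order theory of randomization tests under weak null hypotheses, and no higher-order error bound that vanishes on the sharp null hypothesis.

This paper provides both. We prove that randomization \emph{keeps the order of accuracy of a test and multiplies its error bound by the distance $\Delta$ from invariance}. Up to constants that depend neither on $n$ nor on $\Delta$, the type I error probability deviates from the nominal level by at most the following amounts.
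\begin{center}
\begin{tabular}{l|ccc}
statistic & plug-in test & randomization test & with symmetry\\ \hline
non-pivotal & $1$ & $\Delta$ & $\Delta^2$\\
studentized, one-sided & $n^{-1/2}$ & $\Delta n^{-1/2}$ & --\\
studentized, two-sided or Wald-type & $n^{-1}$ & $\Delta n^{-1}$ & $\Delta^2n^{-1}$\\
corrected to order $k$ & $n^{-k/2}$ & $\Delta n^{-k/2}$ & $\Delta^2n^{-k/2}$
\end{tabular}
\end{center}
Finite-sample exactness ($\Delta=0$) and asymptotic exactness ($n\to\infty$) are thus two boundary cases of one inequality, and the two effects reinforce each other in between.

Several tools in the proofs are borrowed. Edgeworth expansions, their inversion and their iterated correction are treated in \cite{bg,hall}. Adding noise to avoid Cram\'er's condition is known from the bootstrap \cite{lahiri}. We represent permutations by conditioning, as in \cite{er}, and we use linear functional derivatives, as in \cite{cst}. The main idea is that all coefficients in the expansions are smooth functionals of the sampling distribution. Exactness forces the coefficients of the error to vanish on the sharp null hypothesis, so that they never have to be computed.

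Section~\ref{sec:ex} presents three examples, and Section~\ref{sec:setup} sets up the tests. The main results follow in Section~\ref{sec:main} and are applied to the examples in Section~\ref{sec:ex2}. Section~\ref{sec:disc} discusses what remains open. The proofs are collected in the appendix.

\section{Three examples}\label{sec:ex}

\subsection{Means}
The hypothesis $EY=0$ is tested by changing the signs of the observations in Student's statistic at random. In the Behrens--Fisher problem, the equality of two means is tested by permuting the sample labels in Welch's statistic \cite{janssen}. The sharp null hypotheses are symmetry and equality of the two distributions, respectively. For skewed or unequal distributions, neither test is exact.

\subsection{Pearson's correlation coefficient}
To test whether the two components of a random vector are uncorrelated, Dobler \cite{dobler} randomized a studentized Fisher transform of the empirical correlation. He either mirrored the data points at the coordinate axes or rotated them around the origin. Both tests are asymptotically exact, so first-order theory cannot tell them apart. In the one simulation setting in which no test was exact, mirroring was the most accurate method.

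\subsection{The Mann--Whitney effect}
Let $S_1,S_2$ be the marginal survival functions of paired event times, truncated at a time $\tau$, and let $S_1^\pm(t)=\{S_1(t)+S_1(t-)\}/2$. The Mann--Whitney effect $p=-\int S_1^\pm\,dS_2$ is estimated from right-censored data with two Kaplan--Meier estimators. The hypothesis $p=1/2$ is tested by interchanging the members of each pair at random \cite{dobler}. The estimator is not a function of finitely many moments, and the data may have ties, so the classical smooth function model \cite{bg,hall} does not apply.

\section{Smooth functionals and a view towards hypothesis testing}\label{sec:setup}

We observe $r\ge1$ independent samples of sizes $n_1,\dots,n_r$ from distributions $P_1,\dots,P_r$ on a measurable space $\mathcal Y$. Put $n=\sum_an_a$ and $\lambda_a=n_a/n$. Each observation is stored with its sample label as $X_i=(Y_i,L_i)\in\mathcal X=\mathcal Y\times\{1,\dots,r\}$, and $\Pn$ is the empirical measure of $X_1,\dots,X_n$. The experiment is described by the single distribution $P=\sum_a\lambda_aP_a\otimes\delta_a$, and we write $\Pr_P$ and $E_P$. Only those $n$ are considered for which all $n\lambda_a$ are integers.

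A compact group $\G$, possibly trivial, acts measurably on $\mathcal Y$. To randomize, we apply independent uniform elements of $\G$ to the $Y_i$ and permute the labels at random. The resulting empirical measure is $\RPn$. For a distribution $Q$ on $\mathcal X$, let $Q^\G$ be the law of $(G(Y),L)$, where $G$ is uniform, $Y$ and $L$ have the two marginal distributions of $Q$, and all three are independent. We call $Q$ \emph{invariant} if $Q=Q^\G$. The sharp null hypothesis is $H_0:P=P^\G$, and its violation is measured by
\[
\Delta=\Delta(P)=\Big\{\int\big(\sqrt{dP}-\sqrt{dP^\G}\big)^2\Big\}^{1/2}.
\]

Fix a $\G$-invariant weight function $w\ge1$ of $y$; for bounded problems take $w=1$. Let $\M$ be the set of distributions $Q$ with $Qw^m=\int w^m\,dQ<\infty$ for all $m$. A function $F(Q,z)$ of $Q\in\M$ and $z\in\mathcal X^l$, $l\ge0$, is called \emph{smooth} if there are measurable kernels $F_0=F,F_1,F_2,\dots$ and constants $c_k,m_k$ such that, for $x\in\mathcal X^k$,
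\begin{align}
F_k(Q',z;x)-F_k(Q,z;x)&=\int_0^1\!\!\int F_{k+1}(Q+t(Q'-Q),z;x,x')\,(Q'-Q)(dx')\,dt,\label{eq:der}\\
|F_k(Q,z;x)|&\le c_k\,(Qw^{m_k})\prod_iw(z_i)^{m_k}\prod_jw(x_j)^{m_k}.\label{eq:growth}
\end{align}
If $F$ also depends on real parameters in a compact box, we require the kernels to be infinitely differentiable in them, and all these derivatives to satisfy \eqref{eq:der} and \eqref{eq:growth} uniformly.

By the product and chain rules, smoothness is preserved by sums, by products, by composition with $C^\infty$ functions whose derivatives grow polynomially, by the substitution $Q\mapsto Q^\G$, and by identifying arguments or integrating an argument with respect to $Q$ or over $\G$. The kernels are again smooth. Hence moments and $V$-statistics are smooth, and so are Kaplan--Meier functionals (Appendix~\ref{app:km}).

The parameter of interest is a smooth functional $\theta:\M\to\R^d$ that vanishes at all invariant distributions. The weak null hypothesis is $H:\theta(P)=0$. The asymptotic covariance matrix of $\sqrt n\,\theta(\Pn)$ is $\Sigma(P)$, where
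\[
\Sigma(Q)=\sum_a\lambda_a(Q)\cov_Q\{\theta_1(Q;X)\mid L=a\}.
\]
With $\eps=n^{-1/2}$, we consider test statistics of the form
\begin{equation}\label{eq:T}
T_n=\frac{q\{\sqrt n\,\theta(\Pn)+\eta\xi\}}{C(\Pn,\eps,\eta)} .
\end{equation}
The ingredients are as follows.
\begin{itemize}
\item $q:\R^d\to[0,\infty)$ is convex, positively homogeneous and not identically zero. The positive part gives one-sided tests. Norms give two-sided, Wald-type and maximum tests.
\item $\xi\sim N(0,I_d)$ is independent noise, and $\eta\in[0,1]$. The case $\eta=0$ gives the usual tests.
\item $C$ is a plug-in critical value. It is smooth, with parameters $(\eps,\eta)\in[0,1]^2$, and takes its values in a compact subset of $(0,\infty)$.
\end{itemize}
To allow for denominators, \eqref{eq:T} is only required if $D(\Pn)>0$, for some smooth functional $D$. Otherwise $T_n$ may be any measurable function of $(\Pn,\xi)$.

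Fix $\alpha\in(0,1/2)$. The \emph{plug-in test} rejects $H$ if $T_n>1$. Let $\tilde T_n$ be computed from $\RPn$ and fresh noise, and let $\tilde c_n$ be its conditional $(1-\alpha)$-quantile given the data. The \emph{randomization test} is
\[
\Psi_n=1\{T_n>\tilde c_n\}+\tilde\gamma_n1\{T_n=\tilde c_n\},
\]
where $\tilde\gamma_n$ is chosen so that the same rule applied to $\tilde T_n$ rejects with conditional probability $\alpha$. Randomizing the data changes neither $\tilde c_n$ and $\tilde\gamma_n$ nor, under $H_0$, the law of $\Pn$. Therefore
\begin{equation}\label{eq:exact}
E_P\Psi_n=\alpha\qquad\text{for all $n$ and all invariant $P$.}
\end{equation}

For $\delta>0$, let $\Rg_\delta$ be the set of all $Q\in\M$ such that, at both $Q$ and $Q^\G$, all $\lambda_a$ and $D$ exceed $\delta$ and the eigenvalues of $\Sigma$ lie in $(\delta,1/\delta)$. From now on we fix $\delta$ and constants $M_1,M_2,\dots$, and we put
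\[
\mathcal P=\{P\in\Rg_\delta:\ \theta(P)=0,\ Pw^m\le M_m\text{ for all }m\}.
\]

\section{Main results}\label{sec:main}

We need one of the following two conditions.
\begin{itemize}
\item[(N)] \emph{Noise.} We have $n^{-\kappa_0}\le\eta\le1$ for a fixed $\kappa_0\in(0,1/2)$.
\item[(M)] \emph{Moment statistics.} The space $\mathcal Y$ is Euclidean, $w=1+|y|$, and $\G$ is a closed group of orthogonal maps. The functionals $\theta$ and $C$ are $C^\infty$ functions, with polynomially growing derivatives, of the parameters and of finitely many moments $\int y^{\mathbf k}1\{L=a\}\,dQ$. The class $\mathcal P$ is restricted to those $P$ for which each sample distribution of $P$ and of $P^\G$ dominates $\delta$ times Lebesgue measure on some ball of radius $\delta$. Any $\eta\in[0,1]$ is allowed.
\end{itemize}
Under (N) the data may be discrete. The bounds improve under a third condition. Let $\Gamma$ be the product of $\G$ with the group of permutations of $\{1,\dots,r\}$, and let $gQ$ be the image of $Q$ under $g\in\Gamma$.
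\begin{itemize}
\item[(S)] \emph{Symmetry.} We have $n_1=\dots=n_r$. For each $g\in\Gamma$ there is an orthogonal matrix $O_g$ with $\theta(gQ)=O_g\theta(Q)$ for all $Q$ and $q\circ O_g=q$. Moreover, $C$, $D$ and the conditional law of $T_n$ given $\Pn$ do not change when $g$ is applied to all observations.
\end{itemize}
This is the typical situation for two-sided tests in paired or balanced designs. We put $\beta=2$ if (S) holds, and $\beta=1$ otherwise. Constants $c,c_j$ depend on the functionals, on $q,\alpha,\kappa_0,\delta$ and on the $M_m$, but never on $n$, $P$ or $\eta$.

\subsection{An expansion of the type I error probability}

\begin{thm}\label{thm:exp}
Assume {\rm(N)} or {\rm(M)}. There are coefficients $b_j(P,\eta)$ with $|b_j(P,\eta)|\le c_j\Delta(P)^\beta$ such that, for every $J\ge0$, all $n$ and all $P\in\mathcal P$,
\[
\Big|E_P\Psi_n-\alpha-\sum_{j<J}n^{-j/2}b_j(P,\eta)\Big|\le c_J\,\Delta(P)^\beta\,n^{-J/2}.
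\]
\end{thm}

The remainder carries the factor $\Delta^\beta$ as well. The expansion is therefore informative no matter how $\Delta$ compares with $n$. The statistic need not be asymptotically pivotal.

\subsection{The product law}

The plug-in test also has an expansion (Proposition~\ref{prop}). For fixed $\eta\in(0,1]$ and fixed $Q\in H\cap\Rg_{\delta/2}$ with rational sample proportions,
\[
\Pr{}_Q(T_n>1)\sim\alpha+\sum_{j\ge0}n^{-j/2}e_j(Q,\eta).
\]
The $e_j$ extend continuously to $\eta=0$. Under (M) they are then the usual Edgeworth coefficients. We say that the plug-in test has \emph{order $k$} if $e_j=0$ for all $j<k$ and all such $Q$ and $\eta$, that is, if its error is $O(n^{-k/2})$. Let $f(Q,\eta)>0$ be the density at $1$ of the limit law of $T_n$.

\begin{thm}\label{thm:prod}
Assume {\rm(N)} or {\rm(M)}, and let the plug-in test have order $k\ge0$. Then
\begin{equation}\label{eq:prod}
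|E_P\Psi_n-\alpha|\le c\,\Delta(P)^\beta\,n^{-k/2}\qquad\text{for all $n$ and all $P\in\mathcal P$.}
\end{equation}
More precisely, $b_j=0$ for $j<k$ and, if $k\ge1$,
\begin{equation}\label{eq:lead}
b_k(P,\eta)=e_k(P,\eta)-\frac{f(P,\eta)}{f(P^\G,\eta)}\,e_k(P^\G,\eta).
\end{equation}
If $q$ is even and $C$ is an even function of $\eps$, then $e_j=b_j=0$ for all odd $j$.
\end{thm}

For an asymptotically pivotal statistic the ratio in \eqref{eq:lead} equals one. Randomization then subtracts the error that the plug-in test would make at the symmetrized distribution. Every part of the leading error term that depends on $P$ only through $P^\G$ disappears, however large it is. The randomization test has a higher order than the plug-in test at $P$ if and only if the right-hand side of \eqref{eq:lead} vanishes.

\begin{rem}[Choice of the group]
For fixed sample proportions, $Q\mapsto Q^\G$ is a Markov operator and so contracts the Hellinger distance. Hence $\Delta$ is at most twice the distance from $P$ to any invariant distribution with the same proportions. Passing to a subgroup can thus at most double $\Delta$, and it may reduce $\Delta$ to zero. This supports the preference for small groups expressed in \cite{dobler}.
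\end{rem}

\begin{rem}[Monte Carlo tests]
Let $C$ be constant and $\Sigma=I_d$ on $H\cap\Rg_{\delta/2}$, as for studentized statistics. Let $k=2$ if $q$ is even and $k=1$ otherwise. Suppose that $B$ randomizations are drawn, that $l=\alpha(B+1)$ is an integer, and that ties are broken at random. The resulting test rejects with the same probability as $\Psi_n$ at an independent random level $U\sim\mathrm{Beta}(l,B+1-l)$, and $EU=\alpha$. Our proofs are uniform for levels in a compact subinterval of $(0,1/2)$. The level $U$ leaves such an interval around $\alpha$ with probability at most $2e^{-cB}$. At every level, Taylor's formula for the polynomial $Q\mapsto E_Q\Psi_n$ at $P^\G$ bounds the error by $c(n\Delta)^\beta$. So \eqref{eq:prod} persists once $B$ exceeds a suitable multiple of $\log n$.
\end{rem}

\subsection{Tests of every order, and the relationship to the bootstrap}

The order $k$ in Theorem~\ref{thm:prod} is at our disposal. Let $C^{(1)}(Q,\eta)$ be the $(1-\alpha)$-quantile of $q(Z)$ for $Z\sim N(0,\Sigma(Q)+\eta^2I_d)$. Define recursively
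\begin{equation}\label{eq:iter}
C^{(k+1)}=C^{(k)}\,\{1+\eps^ke_k/f\},
\end{equation}
where $e_k$ and $f$ belong to the test with critical value $C^{(k)}$. These functionals are truncated smoothly, as described in the appendix. The first step is Gaussian prepivoting \cite{fogarty}, and \eqref{eq:iter} is an analytic form of bootstrap iteration \cite{beran,hall}.

\begin{cor}\label{cor:all}
For every $\theta$, $q$ and $k\ge1$, the plug-in test with critical value $C^{(k)}$ has order $k$. Under {\rm(N)} or {\rm(M)}, the corresponding randomization test is exact under $H_0$ and satisfies \eqref{eq:prod}. If $\eta\to0$, then, at every fixed $P\in\mathcal P$ and under all contiguous alternatives, it agrees with probability tending to one with the test that compares $q\{\sqrt n\,\theta(\Pn)\}$ with its true asymptotic critical value.
\end{cor}

Exactness under the sharp null hypothesis thus costs neither accuracy under the weak null hypothesis, to any order, nor local power. In particular, non-pivotal statistics of the form \eqref{eq:T} are no obstacle. If $k$ grows slowly enough with $n$, one obtains a single sequence of tests whose error is $O(\Delta^\beta n^{-N})$ for every $N$.

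In the smooth function model, the bootstrap-$t$ test has error $O(n^{-1})$ if it is one-sided and $O(n^{-2})$ if it is symmetric \cite{hall}. The bounds $\Delta n^{-1/2}$ and $\Delta^2n^{-1}$ for studentized randomization tests are of smaller order precisely when $\Delta=o(n^{-1/2})$, which is when the data cannot distinguish $P$ from $P^\G$. One non-trivial correction \eqref{eq:iter} improves them to $\Delta n^{-1}$ and $\Delta^2n^{-2}$. These bounds combine the rates of the bootstrap with the protection of randomization.

\section{Three examples continued}\label{sec:ex2}

In all examples, $\theta$ is a parameter divided by its plug-in standard deviation, and $C$ is $(1+\eta^2)^{1/2}$ times a normal quantile $z$. The plug-in test then has order $1$ if it is one-sided and order $2$ if it is two-sided.

To make $\theta$ smooth on all of $\M$, we multiply it by a bump function of the denominators that occur in it. We take for $D$ a second bump function, supported where the first equals one. Since $T_n$ is arbitrary for $D(\Pn)\le0$, the original statistics are covered. The condition $P\in\Rg_\delta$ asks that the denominators stay away from zero and infinity.

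\subsection{Means}

Condition (M) applies, and we take $\eta=0$. Let $\varphi$ be the standard normal density, and let $\gamma$ and $\kappa_4$ be the skewness and the excess kurtosis of $P$. For Student's statistic, with divisor $n$ in the variance, the one-sided and the two-sided test have, respectively,
\[
e_1=-\frac\gamma6(2z^2+1)\varphi(z),\qquad
e_2=z\varphi(z)\Big\{\frac{\gamma^2}9(z^4+2z^2-3)-\frac{\kappa_4}6(z^2-3)+\frac{z^2+3}2\Big\};
\]
see \cite[Section 2.6]{hall}. Symmetrization removes the skewness and preserves the kurtosis. So $b_1=e_1$ for the one-sided sign change test, and the two-sided test satisfies
\[
E_P\Psi_n=\alpha+\frac{\gamma^2}{9n}\,z(z^4+2z^2-3)\varphi(z)+O\Big(\frac{\Delta^2}{n^2}\Big).
\]
For $\alpha=0.05$ the correction term is about $0.25\gamma^2/n$.

This example shows that the exponents in \eqref{eq:prod} are sharp. Take the densities $\varphi(y)\{1+tu(y)\}$, where $u$ is bounded and odd, $\int yu\varphi\,dy=0$ and $\int y^3u\varphi\,dy\ne0$. Both $\Delta$ and $|\gamma|$ are of exact order $|t|$. By Theorem~\ref{thm:exp}, the errors at $\alpha=0.05$ are of exact order $\Delta n^{-1/2}$ and $\Delta^2n^{-1}$, uniformly in small $t$ and large $n$.

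For Welch's statistic, the one-sided coefficient is $e_1=-\gamma_W(2z^2+1)\varphi(z)/6$ \cite{hm}. In terms of the variances $\sigma_a^2$ and the third central moments $\mu_{3a}$,
\[
\gamma_W(P)=\frac{\mu_{31}/\lambda_1^2-\mu_{32}/\lambda_2^2}{(\sigma_1^2/\lambda_1+\sigma_2^2/\lambda_2)^{3/2}}.
\]
For the permutation test, $\gamma_W(P)$ is replaced by $\gamma_W(P)-\gamma_W(P^\G)$. This example is also treated in \cite{fogarty}. It shows that randomization need not reduce the error at every single $P$. The two-sided permutation test has error at most $c\Delta/n$, and at most $c\Delta^2/n$ if $n_1=n_2$. The same bounds hold for permuted Wald-type statistics in several samples.

\subsection{Pearson's correlation coefficient}

The statistic is a function of moments, and both groups consist of orthogonal maps. So (M) applies to the two-sided tests of \cite{dobler} without any noise. A mirroring at most changes the sign of the statistic, so (S) holds and the error is at most $c\Delta^2/n$. For rotations (S) fails, and our bound is $c\Delta/n$, with $\Delta$ now the distance from rotation invariance. This is consistent with the ranking found in the simulations.

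\subsection{The Mann--Whitney effect}

By Appendix~\ref{app:km}, $p-1/2$ is smooth with $w=1$, as long as both members of a pair remain at risk until $\tau$ with probability bounded away from zero. Interchanging the members changes its sign, so (S) holds for the two-sided test. With noise as in (N), for example $\eta=n^{-0.45}$, we obtain
\[
|E_P\Psi_n-\alpha|\le c\Delta^2/n .
\]
Ties, unequal censoring and the dependence within pairs are arbitrary, provided the asymptotic variances under $P$ and $P^\G$ are bounded away from zero. If the two marginal distributions are similar and the dependence is exchangeable, $\Delta^2$ is typically very small. This is the kind of situation in which the randomization test was nearly exact in \cite{dobler} and the asymptotic test was not.

For two independent uncensored samples from continuous distribution functions $F_1,F_2$ with $p=1/2$, the variance condition is automatic. Indeed, for independent $Y,Y'\sim F_1$ and $Z\sim F_2$,
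\[
\tfrac14-\var F_1(Z)=\Pr(Y<Z<Y')=\tfrac12E|F_2(Y)-F_2(Y')|\le\{\var F_2(Y)/2\}^{1/2}.
\]
Hence our bounds for the studentized permutation test with noise hold uniformly over the whole null hypothesis of the nonparametric Behrens--Fisher problem, if the sample proportions are bounded away from zero.

\section{Discussion and future research}\label{sec:disc}

We have shown that the error of a randomization test under a weak null hypothesis is bounded by a product of two factors: the error rate of the corresponding plug-in test, and the first or second power of the distance from invariance. This holds to every order and for every sample size.

The theory has limits. The constants are not explicit. All moments of $w$ were assumed finite, although each single bound uses only finitely many. For statistics that are not functions of moments, the results concern the test with added noise. The unperturbed Mann--Whitney test is not covered, and it would be interesting to know up to which order the noise can be dropped there. Permutations of one coordinate of a pair, as in \cite{diciccio}, and supremum statistics over infinite classes are not covered either. The arguments of Appendix~\ref{app:main} use the randomization scheme mainly through Proposition~\ref{prop}, so an extension to other schemes should start from that expansion.

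\appendix

\section{Expansions for smooth functionals}\label{app:exp}

Let $Q_1,\dots,Q_n\in\M$ have a common label distribution $\lambda$, with $n\lambda$ integer-valued, and let $\bar Q$ be their average. Let $X_i\sim Q_i$ be independent, with empirical measure $\Qn$, and put $\Gn=\sqrt n(\Qn-\bar Q)$. Let $\Ev$ be the event that $\Qn$ has label distribution $\lambda$. We write $\Pr^*$ and $E^*$ for conditioning on $\Ev$. Since $n\lambda$ is a mode of the multinomial distribution, $\Pr(\Ev)\ge(n+1)^{-r}$. Two schemes are needed.
\begin{itemize}
\item[(U)] All $Q_i$ equal $Q$. Under $\Pr^*$, the measure $\Qn$ is distributed as $\Pn$ under $\Pr_Q$.
\item[(C)] $Q$ is the empirical measure of points $(y_i,l_i)$, and $Q_i=K_{y_i}$, the law of $(G(y_i),L)$ with $G$ uniform and $L\sim\lambda(Q)$ independent. Then $\bar Q=Q^\G$. Under $\Pr^*$, the measure $\Qn$ is distributed as $\RPn$ given $\Pn=Q$.
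\end{itemize}

A quantity is \emph{negligible} if, for every $N$, it is at most $cn^{-N}$, where $c$ depends on the distributions only through $\delta$ and a bound on one moment $\bar Qw^{m}$, $m=m(N)$. A series in $\eps$ is truncated at an order depending on $N$. The sample size is assumed to be large.

Functions such as $1/\lambda_a$, matrix inverses and Gaussian quantiles are $C^\infty$ only on an open set. We always replace them by compactly supported $C^\infty$ functions that agree with them near all arguments arising from $\Rg_{\delta/4}$. In this way they give smooth functionals on all of $\M$.

\begin{lemma}\label{lem:mom}
Let $F(Q,z)$, $z\in\mathcal X^k$, be smooth, and let $p\ge1$. There are $c$ and $m$ such that, for all $t\in[0,1]$,
\[
E\Big|\int F(\bar Q+t(\Qn-\bar Q),z)\,\Gn^{\otimes k}(dz)\Big|^p\le c\,\bar Qw^m .
\]
\end{lemma}

\begin{proof}
We may take $p$ even. The $p$th power is an integral of the same type with $kp$ arguments. So it suffices to bound, with $R=\bar Q+t(\Qn-\bar Q)$, the modulus of
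\[
n^{-k/2}\sum_{i_1,\dots,i_k}E\int F(R,z)\prod_{j}(\delta_{X_{i_j}}-Q_{i_j})(dz_j).
\]
Fix a tuple with $b$ different indices, and let $S$ be the set of indices that occur only once. Then $b-|S|\le k/2$. For $U\subset S$, let $R^U$ arise from $R$ by replacing $X_i$, $i\in U$, with independent copies $X_i'$. If $U\neq\emptyset$, substituting $R^U$ for $R$ makes the expectation zero, because $X_i$, $i\in U$, then occurs in a single centred factor. Hence $F(R,z)$ may be replaced by $\sum_{U\subset S}(-1)^{|U|}F(R^U,z)$.

Apply \eqref{eq:der} $|S|$ times to this mixed difference, and then \eqref{eq:growth}. The summand is at most $cn^{-|S|}E(\bar A\prod A_i)$. Here $A_i=w^m(X_i)+w^m(X_i')+Q_iw^m$ for some $m$, $\bar A$ is the average of the $A_i$, and the product runs over the $b$ indices. Summing over all tuples with the same pattern of coincidences gives at most $cn^{b-|S|}E\bar A^{b+1}\le cn^{k/2}\bar Qw^{m(b+1)}$, by Jensen's inequality.
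\end{proof}

By \eqref{eq:der}, Lemma~\ref{lem:mom} and Markov's inequality, every smooth functional $F$ satisfies
\begin{equation}\label{eq:conc}
\Pr{}^*\{|F(\Qn)-F(\bar Q)|>n^{-3/8}\}\quad\text{is negligible.}
\end{equation}

Now let $B$ be a smooth functional with values in $\R^d$, and put $W=\sqrt n\{B(\Qn)-B(\bar Q)\}$. Let $\psi$ be the kernel $B_1(\bar Q;\cdot)$ minus its conditional $\bar Q$-expectation given the label, and put $V=n^{-1}\sum_i\cov_{Q_i}(\psi)$.

\begin{lemma}\label{lem:cf}
Let the $\lambda_a$ and the eigenvalues of $V$ be bounded away from zero, and let $\kappa\in(0,1/2)$. Uniformly in $|u|\le n^\kappa$, and up to a negligible error,
\[
E^*e^{\ii u\cdot W}=e^{-u^\top Vu/2}\sum_{j\ge0}\eps^jp_j(\ii u).
\]
The $p_j$ are polynomials with $p_0=1$ and $p_j(-u)=(-1)^jp_j(u)$. In each of the schemes {\rm(U)} and {\rm(C)}, their coefficients and $V$ are smooth functionals of $\bar Q$.
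\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Taylor's formula and Lemma~\ref{lem:mom} give
\[
W=W_1+U+\eps^KR,\qquad U=\sum_{j=2}^K\eps^{j-1}W_j,\qquad W_j=\frac1{j!}\int B_j(\bar Q;x)\,\Gn^{\otimes j}(dx),
\]
where $R$ and the $W_j$ have bounded moments of any given order. On $\Ev$ we have $W_1=\Gn\psi$. Therefore
\[
E(e^{\ii u\cdot W}1_\Ev)=\sum_{l<K}\frac1{l!}E\{e^{\ii u\cdot\Gn\psi}(\ii u\cdot U)^l1_\Ev\}+O\{|u|\eps^K+(|u|\eps)^K\}.
\]
Since $|u|\eps\le n^{\kappa-1/2}$, the error is below any given power of $n$ for large $K$.

Let $\ell$ be the vector of the indicators of the first $r-1$ labels, and let $\Lambda$ be its covariance matrix under $\lambda$. Then
\begin{equation}\label{eq:fourier}
1_\Ev=(2\pi\sqrt n)^{1-r}\int_{[-\pi\sqrt n,\pi\sqrt n]^{r-1}}e^{\ii v\cdot\Gn\ell}\,dv .
\end{equation}
For $r=1$, the variable $v$ is omitted throughout. It remains to expand
\[
I=E\Big\{e^{\ii\Gn g}\int A\,d\Gn^{\otimes k}\Big\},\qquad g=u\cdot\psi+v\cdot\ell,
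\]
where $k\ge0$ and $A$ is a tensor product of components of the kernels $B_j(\bar Q;\cdot)$. Put $\omega=|u|+|v|$. As $Q_i\ell$ does not depend on $i$ and $\psi$ is centred within labels,
\begin{equation}\label{eq:var}
\frac1n\sum_i\var_{Q_i}g=u^\top Vu+v^\top\Lambda v\ge c\,\omega^2 .
\end{equation}

\emph{Step 2: the range $\omega>n^{1/10}$.} Let $\chi_i=Q_ie^{\ii\eps g}$. Multiplying out $\Gn^{\otimes k}$ gives $n^k$ terms, each of which contains at least $n-k$ of the factors $\chi_i$. Hence $|I|\le cn^c\exp\{-\sum_i(1-|\chi_i|)\}$. We claim that the sum in the exponent is at least $c\omega^2$, so that $I$ is negligible.

Choose $\kappa'\in(1/4+\kappa/2,1/2)$. If $\omega\le n^{\kappa'}$, use
\[
2(1-|\chi_i|)\ge1-|\chi_i|^2\ge\eps^2\var_{Q_i}g-c\eps^4Q_ig^4
\]
and \eqref{eq:var}. If $\omega>n^{\kappa'}$, then $|v|\ge\omega/2$, and
\[
1-|\chi_i|\ge1-|Q_ie^{\ii\eps v\cdot\ell}|-\eps|u|Q_i|\psi|\ge c\eps^2|v|^2-\eps|u|Q_i|\psi|.
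\]
The sum over $i$ is at least $c\omega^2-O(n^{1/2+\kappa})$, and $2\kappa'>1/2+\kappa$. This proves the claim.

\emph{Step 3: the range $\omega\le n^{1/10}$.} Since $Q_iw^m\le(n\bar Qw^{10m})^{1/10}$, we have $\max_i\eps Q_i|g|\to0$. So for $0\le s\le\eps$ the complex measures $Q_i^s=e^{\ii sg}Q_i/Q_ie^{\ii sg}$ are well defined, have total mass one, and have denominators of modulus at least $1/2$. The formula that expresses moments by cumulants is an algebraic identity, and it holds for such measures too. It gives
\begin{equation}\label{eq:cum}
I=\exp\Big\{\eps^{-2}\frac1n\sum_i\log Q_ie^{\ii\eps(g-Q_ig)}\Big\}\sum_\pi\int A\,d\bigotimes_{b\in\pi}\mu_{|b|},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$, and
\[
\mu_1=\eps^{-1}\frac1n\sum_i(Q_i^\eps-Q_i),\qquad \mu_j=\eps^{j-2}\frac1n\sum_i\operatorname{cum}_j(Q_i^\eps)\quad(j\ge2).
\]
Here $\operatorname{cum}_j(R)$ is the measure on $\mathcal X^j$ whose value at $A_1\times\dots\times A_j$ is the joint cumulant of $1_{A_1},\dots,1_{A_j}$ under $R$. It is a linear combination of images of powers of $R$ under diagonal maps.

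The $j$th derivatives in $s$ of $\log Q_ie^{\ii s(g-Q_ig)}$, of $Q_i^s$ and of the cumulant measures are at most $c\omega^jQ_iw^m$; for measures this refers to the total variation weighted with any fixed power of $w$. At $s=0$ these derivatives are homogeneous polynomials of degree $j$ in $(\ii u,\ii v)$. We expand the averages in \eqref{eq:cum} by Taylor's formula. The exponent starts with $-1/2$ times \eqref{eq:var}, and its remaining terms are $O(\eps\omega^3)=O(n^{-1/5})$. Expanding the exponential too, we obtain, up to a negligible error,
\begin{equation}\label{eq:I}
I=e^{-(u^\top Vu+v^\top\Lambda v)/2}\sum_{j\ge0}\eps^jp_j^A(\ii u,\ii v)
\end{equation}
with polynomials $p_j^A$. The substitution $(\eps,g)\mapsto(-\eps,-g)$ fixes the exponent in \eqref{eq:cum} and multiplies $\mu_j$ by $(-1)^j$. Hence $p_j^A$ has the parity of $j+k$. By Step 2, \eqref{eq:I} also holds for $\omega>n^{1/10}$, where both sides are negligible.

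\emph{Step 4: conclusion.} A term of $(\ii u\cdot U)^l$ with $k$ arguments in total carries the factor $\eps^{k-l}$ and a monomial of degree $l$ in $\ii u$. So, after inserting \eqref{eq:I}, the coefficient of $\eps^j$ has the parity of $j$ in $(u,v)$. Integrate over $v$ as in \eqref{eq:fourier}, extending the integral to $\R^{r-1}$. This removes all odd terms in $v$. Then divide by the expansion for $u=0$, which is that of $\Pr(\Ev)$. It has a positive leading term and only even powers of $\eps$. This proves the expansion and the parity.

Apart from functions of $\lambda$, the coefficients are sums of products of integrals of kernels of $B$ with respect to the measures $n^{-1}\sum_iQ_i^{\otimes j}$, with some arguments identified. These measures equal $\bar Q^{\otimes j}$ in scheme (U). In scheme (C) they equal $\int K_y^{\otimes j}\,d\bar Q$, because $K_y$ depends only on the orbit of $y$. Hence the coefficients are smooth in $\bar Q$.
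\end{proof}

\begin{prop}\label{prop}
Let $T$ be the statistic \eqref{eq:T}, computed from $\Qn$ in scheme {\rm(U)} or {\rm(C)}. Assume {\rm(N)}, $\bar Q\in\Rg_{\delta/4}$, and $|h|\le1$ for $h=\sqrt n\,\theta(\bar Q)$. Uniformly for $t$ in compact subsets of $(0,\infty)$, and up to a negligible error,
\[
\Pr{}^*(T>t)=\sum_{j\ge0}\eps^ja_j(\bar Q,h,t,\eta).
\]
The $a_j$ depend on the scheme. They are $C^\infty$ functions of $(h,t,\eta)$ and of finitely many smooth functionals of $\bar Q$. If $\theta(\bar Q)=0$, then in both schemes
\begin{equation}\label{eq:a0}
a_0(\bar Q,0,t,\eta)=\Pr\{q(Z)>t\,C(\bar Q,0,\eta)\},\qquad Z\sim N(0,\Sigma(\bar Q)+\eta^2I_d).
\end{equation}
If $q$ is even and $C$ is even in $\eps$, then $a_j(\bar Q,0,t,\eta)=0$ for odd $j$.

Under {\rm(M)}, suppose that the sample distributions of $P$ dominate a fixed multiple of Lebesgue measure on balls of a fixed radius. Then the same holds for all $\eta\in[0,1]$: in scheme {\rm(U)} for $Q=P$, and in scheme {\rm(C)} for $Q=\Pn$ outside an event of negligible $\Pr_P$-probability.
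\end{prop}

\begin{proof}[Proof under {\rm(N)}]
Attach independent $\xi_i\sim N(0,I_d)$ to the observations, use the weight $w+|\xi_i|$, and realize the noise as $\xi=n^{-1/2}\sum_i\xi_i$. For a distribution $Q'$ of the enlarged observation, with marginal $Q$ on $\mathcal X$, put
\[
B(Q')=\Big\{\theta(Q)+\eta\int\xi_1\,dQ'\Big\}\Big/C(Q,\eps,\eta).
\]
This functional is smooth. Lemmas~\ref{lem:mom} and~\ref{lem:cf} apply to the enlarged observations, and the Gaussian coordinates are simply integrated out in the coefficients. By \eqref{eq:conc}, $T=q\{W+h/C(\bar Q,\eps,\eta)\}$ outside a negligible event.

If $\theta(\bar Q)=0$, the first kernel of $B$ is $(\theta_1+\eta\xi_1)/C$ up to a constant. So $V=\{\Sigma(\bar Q)+\eta^2I_d\}/C^2$ in scheme (U). The same is true in scheme (C). Indeed, the segment from $\bar Q$ to $K_y$ consists of invariant distributions, on which $\theta$ vanishes. Differentiation along it gives $Q_i\psi=\bar Q\psi=0$ for all $i$, whence $V=\bar Q\psi\psi^\top$. If $0<|h|\le1$, these formulas for $V$ hold up to $O(\eps)$. Thus Lemma~\ref{lem:cf} is applicable, and we use it with $\kappa\in(\kappa_0,1/2)$.

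Given the original observations, $W$ is Gaussian with covariance matrix $\eta^2C(\Qn,\eps,\eta)^{-2}I_d$. Hence
\begin{equation}\label{eq:gauss}
|E^*e^{\ii u\cdot W}|\le e^{-c\eta^2|u|^2},
\end{equation}
which has a negligible integral over $|u|>n^\kappa$. By Fourier inversion, the density of $W$ differs uniformly by a negligible amount from $\sum_j\eps^j\pi_j\varphi_V$. Here $\varphi_V$ is the $N(0,V)$ density, and $\pi_j$ is a polynomial with the parity of $j$ and with smooth coefficients. Both densities have negligible mass on $|z|>n$, by Lemma~\ref{lem:mom}. So their $L^1$-distance is negligible. By the homogeneity of $q$, up to a negligible error,
\[
\Pr{}^*(T>t)=\sum_j\eps^j\,t^d\int_{\{q>1\}}(\pi_j\varphi_V)(tz-h/C)\,dz .
\]
The integrals are $C^\infty$ in $t$, $h/C$, $V$ and the coefficients of $\pi_j$. For $h=0$ and even $q$, they vanish for odd $j$. A Taylor expansion of the remaining dependence on $\eps$, which enters through $C$, completes the proof.
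\end{proof}

\section{Removal of the noise for moment statistics}

\begin{proof}[Proof of Proposition~\ref{prop} under {\rm(M)}]
Fix $N$. Raise the noise level in the numerator of \eqref{eq:T} to $\max(\eta,n^{-N-1})$. As $q$ is Lipschitz continuous, this changes $T$ by at most $n^{-N}$ outside a negligible event. The expansion is Lipschitz continuous in $t$ and in the noise level. So we may assume that the noise level is at least $n^{-N-1}$. We take $\kappa=1/4$. By \eqref{eq:gauss} and the previous proof, it suffices to show that $E^*e^{\ii u\cdot W}$ is negligible for $n^{1/4}\le|u|\le n^{N+2}$.

\emph{Step 1: linear statistics.} Let $\mathcal F$ be the space of functions $s(y,a)=s_a(y)$, where the $s_a$ are polynomials up to the degree of the moments in $\theta$ and $C$. Let $\mathcal N\subset\mathcal F$ be spanned by the functions of the label and, in scheme (C), the $\G$-invariant polynomials in $y$. On $\Ev$, the process $\Gn$ vanishes on $\mathcal N$. It therefore defines a random vector $Z$ in the dual of $\mathcal F/\mathcal N$. Fix a Euclidean norm $|s|$ on this quotient, and a norm $\|\cdot\|$ on the polynomials modulo constants.

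If $Y$ is uniform on a ball, the vector of its non-constant monomials up to a given degree has a non-singular covariance matrix. It also satisfies Cram\'er's condition, that is, the modulus of its characteristic function is bounded away from $1$ outside every neighbourhood of the origin \cite[Lemma 2.2]{bg}. The centres of the balls in (M) are bounded, because the moments are. Hence, for all polynomials $p$ of the degree considered,
\begin{equation}\label{eq:cramer}
|P_ae^{\ii p}|\le1-c\min(1,\|p\|^2).
\end{equation}
In scheme (U) this gives $|Q_ie^{\ii(s+v\cdot\ell)}|\le1-c\min(1,|s|^2)$ for all $v$. In scheme (C) we take the expectation over the data point $Y_i$, and \eqref{eq:cramer} gives
\[
E_P|Q_ie^{\ii(s+v\cdot\ell)}|^2\le1-c\sum_{a,b}\iint\min(1,\|s_a\circ g-s_b\circ g'\|^2)\,dg\,dg'\le1-c\min(1,|s|^2).
\]
For the last step, note that $\sum_{a,b}\iint\|s_a\circ g-s_b\circ g'\|^2\,dg\,dg'$ vanishes exactly on $\mathcal N$, so that it is comparable with $|s|^2$, and that its integrand is at most $c|s|^2$.

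Apply these bounds to $\eps s$, multiply over the independent observations, and use \eqref{eq:fourier}. For every fixed $c_0>0$ we find that
\begin{equation}\label{eq:lin}
\int_{c_0n^{1/4}\le|s|\le n^{N+3}}|E^*e^{\ii s\cdot Z}|\,ds
\end{equation}
is at most $n^ce^{-c\sqrt n}$ in scheme (U). In scheme (C), its $\Pr_P$-expectation obeys such a bound. By Markov's inequality, \eqref{eq:lin} is then negligible outside a negligible event.

\emph{Step 2: the statistic $W$.} Condition on $\xi$; we may assume $|\xi|\le n^{1/10}$. Then $W=\Phi(Z)$ for a $C^\infty$ function $\Phi$. On $|z|\le2n^{1/10}$, all derivatives of $\Phi$ of positive order are bounded. Moreover, the gradient of $u\cdot\Phi$ equals the class of $u\cdot\psi_0$ in $\mathcal F/\mathcal N$ up to $o(|u|)$, where $\psi_0$ is the label-centred first kernel of $\theta/C$.

This class has norm at least $c|u|$. Indeed, $n^{-1}\sum_i\var_{Q_i}(u\cdot\psi_0)\ge c|u|^2$. Adding an element of $\mathcal N$ cannot decrease this average variance, by the orthogonality in \eqref{eq:var} and because invariant polynomials are constant under $K_y$. Hence $c_1|u|\le|\nabla(u\cdot\Phi)|\le c_2|u|$ on $|z|\le2n^{1/10}$.

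Let $\zeta$ be a $C^\infty$ bump function that equals one on the unit ball and vanishes outside the ball of radius $2$. Put $k_u(z)=e^{\ii u\cdot\Phi(z)}\zeta(n^{-1/10}z)$. By Lemma~\ref{lem:mom}, $E^*e^{\ii u\cdot\Phi(Z)}$ differs by a negligible amount from
\[
E^*k_u(Z)=\int\hat k_u(s)\,E^*e^{\ii s\cdot Z}\,ds,
\]
where $\hat k_u$ is the suitably normalized Fourier transform. For $c_1|u|/2\le|s|\le2c_2|u|$ we use $|\hat k_u|\le n^c$ and \eqref{eq:lin}. For all other $s$, the phase $u\cdot\Phi(z)-s\cdot z$ has a gradient of norm at least $c(|u|+|s|)$ and higher derivatives of order $O(|u|)$. Integrating by parts $L$ times gives $|\hat k_u(s)|\le c_Ln^c(|u|+|s|)^{-L}$, where the power of $n$ does not depend on $L$. Both contributions are negligible.
\end{proof}

Under (M), all coefficients constructed so far are again functions of finitely many moments. This is because the kernels are sums of products of monomials with such functions, and $\G$ maps polynomials to polynomials.

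\section{Proofs of the main results}\label{app:main}

Being convex, homogeneous and non-zero, $q$ dominates a non-zero linear function. So $\Pr\{q(Z)>0\}\ge1/2>\alpha$ for every centred non-singular Gaussian vector $Z$. In polar coordinates one sees that $t\mapsto\Pr\{q(Z)>t\}$ has a strictly negative derivative on $(0,\infty)$. Hence the $(1-\alpha)$-quantile of $q(Z)$ is positive, and it is a $C^\infty$ function of the covariance matrix. We often suppress $\eta$ in the notation.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix an integer $N>3$. In Steps 1 and 2 the data are drawn from some $Q\in\Rg_{\delta/2}$ with $|\theta(Q)|\le\eps$. Under (M) we also assume the domination condition of Proposition~\ref{prop}.

\emph{Step 1: the critical value.} By \eqref{eq:conc}, outside a negligible event, $\Pn^\G$ lies in $\Rg_{\delta/4}$ and any given moment of it is bounded. Since $\theta(\Pn^\G)=0$, Proposition~\ref{prop} in scheme (C) gives
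\[
\Pr(\tilde T_n>t\mid\text{data})=\sum_{j<2N}\eps^ja_j(\Pn^\G,0,t)+O(n^{-N}).
\]
Let $t_0(R)$ solve $a_0(R,0,t_0)=\alpha$. Insert $t=\sum_j\eps^jt_j$ into the sum, and require the coefficients of $\eps,\dots,\eps^{2N-1}$ to vanish. This determines $t_1,\dots,t_{2N-1}$ recursively, as polynomials in $1/\partial_ta_0$ and in the $t$-derivatives of the $a_j$ at $t_0$. So the $t_j$ are smooth. Since $\partial_ta_0\le-c$ near $t_0$, outside a negligible event
\begin{equation}\label{eq:crit}
\tilde c_n=\sum_{j<2N}\eps^jt_j(\Pn^\G)+O(n^{-N}).
\end{equation}

\emph{Step 2: the rejection probability.} Truncate the sum in \eqref{eq:crit} smoothly to a compact subset of $(0,\infty)$ that contains a neighbourhood of the values of $t_0$ on $\Rg_{\delta/4}$. Call the result $t^*(\Pn^\G,\eps)$. Then $T_n'=T_n/t^*(\Pn^\G,\eps)$ is again of the form \eqref{eq:T}. Outside a negligible event,
\[
1\{T_n'>1+cn^{-N}\}\le\Psi_n\le1\{T_n'>1-cn^{-N}\}.
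\]
Apply Proposition~\ref{prop} in scheme (U) to $T_n'$. It yields smooth functionals $b_j(Q,h)$ such that
\begin{equation}\label{eq:rho}
\rho(Q):=E_Q\Psi_n-\alpha-\sum_{j<2N}\eps^jb_j\{Q,\sqrt n\,\theta(Q)\}=O(n^{-N}).
\end{equation}
The constant depends on $Q$ only through a bound on one moment $Qw^m$. We write $b_j(Q)=b_j(Q,0)$. For $Q\in H$ with rational proportions and fixed $\eta>0$, these numbers are the coefficients of an asymptotic expansion. They are therefore unique and do not depend on $N$. Identities between them extend to $\eta=0$ by continuity.

\emph{Step 3: the coefficients.} Let $P\in\mathcal P$, $Q_0=P^\G$ and $d_m=\int w^m\,d|P-Q_0|$. By the Cauchy--Schwarz inequality, $d_m\le2M_{2m}^{1/2}\Delta$. By \eqref{eq:exact} and uniqueness, $b_j(Q_0)=0$. So \eqref{eq:der} and \eqref{eq:growth} give $|b_j(P)|\le cd_m$ for large $m$.

Under (S), $gP\in\mathcal P$ and $E_{gP}\Psi_n=E_P\Psi_n$ for all $g\in\Gamma$. Thus $b_j(gP)=b_j(P)$. Also $gQ_0=Q_0$, and the average of $gP$ over $\Gamma$ is $Q_0$. Expand $b_j(gP)$ around $Q_0$ to first order and average over $g$. The linear term drops out, and we get $|b_j(P)|\le cd_m^2$.

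\emph{Step 4: the remainder.} We show that
\begin{equation}\label{eq:rem}
|\rho(P)|\le c\,d_m^\beta\,n^{3-N/3}.
\end{equation}
Here $m$ is large enough for \eqref{eq:rho} and for the kernels of order at most three of all functionals occurring in it. Together with Step 3, and with $N$ large, \eqref{eq:rem} proves the theorem.

Put $\tau_n=n^{-N/3}$. If $d_m>\tau_n$, then \eqref{eq:rem} follows from \eqref{eq:rho}. If $d_m=0$, it is trivial. So let $0<d_m\le\tau_n$. Let $\nu_1$ and $\nu_2$ be the positive and the negative part of $P-Q_0$. They have the same label marginal. Define
\[
\sigma_i=\frac1{d_m}\Big\{\nu_i-\sum_a\nu_i(L=a)\,Q_0(\,\cdot\mid L=a)\Big\},\qquad
\varrho(x_1,x_2)=\rho(Q_0+x_1\sigma_1+x_2\sigma_2).
\]
Then $\int w^m\,d|\sigma_i|\le c$, $\varrho(0,0)=0$ and $\varrho(d_m,-d_m)=\rho(P)$.

For $x\in[0,\tau_n]^2$, the argument of $\rho$ is a probability measure with the same proportions as $P$. It dominates $Q_0/2$, has a bounded $m$th moment, lies in $\Rg_{\delta/2}$, and satisfies $|\theta|\le c\tau_n\le\eps$. Hence $|\varrho|\le cn^{-N}$ on this square, by \eqref{eq:rho}.

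On the convex hull of the square and the point $(d_m,-d_m)$, the argument of $\rho$ is still a probability measure. There the third derivatives of $\varrho$ are $O(n^3)$. This holds because $E_Q\Psi_n$ is linear in the law of each of the $n$ observations and $0\le\Psi_n\le1$, and because the other terms in \eqref{eq:rho} are smooth.

The quadratic Taylor polynomial of $\varrho$ at the origin is therefore $O(n^{-N}+n^3\tau_n^3)=O(n^3\tau_n^3)$ on the square. All norms on the space of quadratic polynomials on $[0,1]^2$ are equivalent. After rescaling, it follows that the first and second derivatives of $\varrho$ at the origin are $O(n^3\tau_n)$. Taylor's formula at $(d_m,-d_m)$ now gives
\[
\rho(P)=\rho'(Q_0)(P-Q_0)+O(d_m^2n^3\tau_n),\qquad \rho'(Q_0)(P-Q_0)=O(d_mn^3\tau_n),
\]
where $\rho'(Q_0)$ is the linear derivative of $\rho$ at $Q_0$. This is \eqref{eq:rem} for $\beta=1$. Under (S), apply the first formula to $gP$, use $\rho(gP)=\rho(P)$, and average over $g$. The linear term drops out, which gives \eqref{eq:rem} for $\beta=2$.

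For the finitely many small $n$ not covered above, Taylor's formula for $Q\mapsto E_Q\Psi_n$ on the segment from $Q_0$ to $P$, averaged over $g$ under (S), gives $|E_P\Psi_n-\alpha|\le c\Delta^\beta$. This suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
For $k=0$ the bound is Theorem~\ref{thm:exp} with $J=0$. Let $k\ge1$, and fix $\eta\in(0,1]$. Let $\mathcal H$ be the set of all $Q\in H\cap\Rg_{\delta/2}$ with rational proportions, and let $\mathcal H_0$ consist of its invariant members. These sets contain discrete distributions, which is allowed because $\eta>0$. Fix $Q\in\mathcal H$. The conditions defining $\Rg_{\delta/2}$ are strict inequalities, so \eqref{eq:conc} shows that $\Pn^\G\in\mathcal H_0$ outside an event of probability $O(n^{-N})$, for every $N$.

We show by induction on $l=1,\dots,k$ that
\begin{equation}\label{eq:ind}
t_0=1\quad\text{and}\quad t_1=\dots=t_{l-1}=0\qquad\text{on }\mathcal H_0 .
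\end{equation}
For $l=1$ this follows from $e_0=0$, since \eqref{eq:a0} holds in both schemes. Assume \eqref{eq:ind} for some $l\le k$. By \eqref{eq:crit} and \eqref{eq:conc}, outside an event of probability $O(n^{-N})$,
\[
\tilde c_n=1+\eps^lt_l(Q^\G)+O(\eps^{l+3/4}).
\]
The expansion of $\Pr_Q(T_n>t)$ is smooth in $t$, and its leading term has derivative $-f(Q)$ at $t=1$. Therefore
\begin{equation}\label{eq:shift}
E_Q\Psi_n=\alpha+\eps^l\{e_l(Q)-f(Q)\,t_l(Q^\G)\}+o(\eps^l).
\end{equation}
For $Q\in\mathcal H_0$ the left-hand side equals $\alpha$, by \eqref{eq:exact}. Hence $t_l=e_l/f$ on $\mathcal H_0$. If $l<k$, then $e_l=0$, and \eqref{eq:ind} follows for $l+1$. For $l=k$, formula \eqref{eq:shift} shows that $b_j=0$ for $j<k$ and gives \eqref{eq:lead}. Continuity extends these identities to $\eta=0$. Theorem~\ref{thm:exp} with $J=k$ now yields \eqref{eq:prod}.

Finally, let $q$ be even and $C$ be even in $\eps$. By Proposition~\ref{prop}, the odd $e_j$ vanish, and so do the odd $a_j$ in scheme (C) at $h=0$. Then the odd $t_j$ vanish. So the denominator of $T_n'$ is even in $\eps$, and the odd $b_j$ vanish as well.
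\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We truncate $C^{(1)}$ smoothly so that it is unchanged on $\Rg_{\delta/4}$. We pass the factor $1+\eps^ke_k/f$ through a $C^\infty$ function with values in $[1/2,2]$ that is the identity near $1$. By Proposition~\ref{prop}, all $C^{(k)}$ are then smooth, and under (M) they are functions of moments. Under (S), the values of $e_k/f$ on $\mathcal H$ are $\Gamma$-invariant. So we may average $C^{(1)}$ and $e_k/f$ over $\Gamma$ to preserve (S).

The test with $C^{(1)}$ has order $1$, by \eqref{eq:a0}. Suppose that the test with $C^{(k)}$ has order $k$, and let $T_n$ be its statistic. Fix $Q\in\mathcal H$ and $\eta>0$. By \eqref{eq:conc}, outside a negligible event, the test with $C^{(k+1)}$ rejects if $T_n>1+\eps^k(e_k/f)(Q)+O(\eps^{k+3/4})$. As in \eqref{eq:shift}, its rejection probability is $\alpha+o(\eps^k)$. So it has order $k+1$, and Theorem~\ref{thm:prod} applies.

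Let $\eta\to0$, and fix $P\in\mathcal P$. Then $\tilde c_n\to1$ and $C^{(k)}(\Pn,\eps,\eta)\to C^{(1)}(P,0)$ in probability. The statistic $q\{\sqrt n\,\theta(\Pn)\}$ has a limit law without an atom at this value. Hence the two tests agree with probability tending to one under $P$, and thus under contiguous alternatives.
\end{proof}

\section{Smoothness of Kaplan--Meier functionals}\label{app:km}

Let an observation $x$ contain a time $z\le\tau$ and an event indicator $d$, and put $y_Q(t)=Q(z\ge t)$. Let $\iota$ be a bounded $C^\infty$ function with bounded derivatives such that $\iota(y)=1/y$ for $y\ge y_0>0$. Define
\[
S_Q(t)=\sum_{k\ge0}(-1)^k\int1\{z_1<\dots<z_k\le t\}\prod_{i=1}^kd_i\,\iota\{y_Q(z_i)\}\,dQ^{\otimes k}.
\]
If $y_Q(\tau)\ge y_0$, this is the Peano series of the product integral \cite{gj}, and so it is the Kaplan--Meier functional.

Each derivative in $Q$ of the $k$th term either acts on one of the $k$ factors $\iota$ or removes one integration. After $j$ derivatives, at least $k-j$ strictly ordered variables are still integrated. The $j$th kernel of the $k$th term is therefore bounded by $c_j(2k)^jc^k/\{\max(k-j,0)\}!$, uniformly in $t$. These bounds are summable in $k$. So $S_Q(t)$ is smooth with $w=1$, also when $t$ is a time taken from a further argument. The same holds for $S_Q(t-)$.

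For paired data, let the index $j=1,2$ refer to the two members. Then
\[
p(Q)=\int S_{1,Q}^\pm(z_2)\,S_{2,Q}(z_2-)\,d_2\,\iota\{y_{2,Q}(z_2)\}\,dQ
\]
is smooth, by the closure properties in Section~\ref{sec:setup}. Let $g$ interchange the members of a pair. As in \cite{dobler}, times truncated at $\tau$ count as events. If $y_{j,Q}(\tau)\ge y_0$ for $j=1,2$, both survival functions thus vanish at $\tau$, and integration by parts gives $p(Q)+p(gQ)=1$. Hence $\{p(Q)-p(gQ)\}/2$ is a smooth version of $p-1/2$. It changes its sign under $g$ and vanishes at every invariant distribution.

\end{document}
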